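\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newproof{pf}{Proof}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{The irregular colouring number of regular graphs up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irregular colouring number $c(G)$ of a graph $G$ is the least number of colours in an edge colouring, not necessarily proper, in which no two vertices are incident with the same multiset of colours. If $G$ is $d$-regular and has $n$ vertices, then $c(G)\geq\kappa$, where $\kappa$ is the least $k$ with $\binom{d+k-1}{d}\geq n$. The problem of determining $c(G)$ for regular graphs goes back to the work of Aigner, Triesch and Tuza in the early 1990s. Wittmann proved that $c(G)\leq\kappa+O(1)$ for $d=2$, and the recent proof of the Burris--Schelp conjecture implies that $c(G)\leq\kappa+d$ in general.

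We prove that there is an absolute constant $C$ such that $c(G)\leq\kappa+C$ for every $d$-regular graph $G$ with $d\geq2$. No restriction is placed on $n$ or $d$. This is the counterpart for multisets of the Faudree--Lehel conjecture on irregularity strength.
\end{abstract}

\maketitle

\section{Introduction}

Degrees alone never identify all vertices of a simple graph of order at least two, but they may do so once the edges carry additional information. Chartrand et al.~\cite{Chartrand} used weights for this purpose, and called the least $k$ for which weights from $[k]=\{1,\ldots,k\}$ can produce pairwise different sums at the vertices the \emph{irregularity strength} $s(G)$. Aigner and Triesch~\cite{AT} considered the version in which the weights are mere colours and are not added up. An edge colouring, not necessarily proper, is \emph{irregular} if no two vertices are incident with the same multiset of colours. The least number of colours in such a colouring is the \emph{irregular colouring number} $c(G)$, also studied under the name of detection number~\cite{EZ}. Equivalently, $c(G)$ is the least number of spanning subgraphs into which $G$ can be decomposed so that every vertex is identified by its degrees in them. It exists whenever $G$ has no isolated edge and at most one isolated vertex, and clearly $c(G)\leq s(G)$.

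For both parameters the basic case is that of regular graphs, where the degrees give no help. Faudree and Lehel~\cite{FL} conjectured that $s(G)$ then exceeds the obvious counting bound by at most a constant. Przyby{\l}o~\cite{Prz} confirmed this asymptotically for a wide range of degrees, and a full proof was recently given by Deng~\cite{Deng}. To state the counting bound for $c(G)$, let
$$N(r,k)=\binom{r+k-1}{r}$$
be the number of multisets of size $r$ with elements in $[k]$, and let $\kappa(n,d)$ be the least $k$ with $N(d,k)\geq n$. Every $d$-regular graph $G$ of order $n$ satisfies $c(G)\geq\kappa(n,d)$. The study of $c(G)$ for regular graphs, begun in~\cite{AT,ATT}, thus leads to the following question.

\begin{problem}\label{Problem}
Is $c(G)-\kappa(n,d)$ bounded by an absolute constant over all $d$-regular graphs $G$ of order $n$ with $d\geq2$?
\end{problem}

Aigner, Triesch and Tuza~\cite{ATT} proved that $c(G)=\Theta(n^{1/d})$ for fixed $d$, with constants depending on $d$. For $d=2$ their bound $\sqrt{8n}+O(1)$ was improved by Wittmann~\cite{Wittmann} to $\sqrt{2n}+O(1)$, which answers Problem~\ref{Problem} in this case. Exact values for most $2$-regular graphs were later found in~\cite{CPW,CP}. For larger degrees the best estimates come from \emph{proper} colourings with distinct colour sets, the subject of a conjecture of Burris and Schelp~\cite{BS}. Czerwi\'nski~\cite{Cz} confirmed that conjecture asymptotically for regular graphs of fixed degree, and the recent preprint~\cite{BSproof} proves it in full. For $d$-regular graphs it yields
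$$c(G)\leq\kappa(n,d)+d,$$
and so answers Problem~\ref{Problem} for bounded $d$. This approach cannot go much further, because a proper colouring needs at least $d$ colours, while $\kappa(n,d)$ decreases as $d$ grows. We know of no earlier result that determines $c(G)$ even asymptotically when, for example, $d$ is of order $\ln n$.

In this paper we solve Problem~\ref{Problem} for all degrees. Explicit asymptotic formulas which follow are given in Corollary~\ref{Cor} in the last section.

\begin{theorem}\label{Main}
There is an absolute constant $C$ such that every $d$-regular graph $G$ of order $n$ with $d\geq2$ satisfies
$$\kappa(n,d)\leq c(G)\leq\kappa(n,d)+C.$$
\end{theorem}

All graphs are finite and simple. The proof does not rely on~\cite{Deng} or~\cite{BSproof}.

\section{Idea of Proof}

Let $k=\kappa(n,d)$. We may have to use almost all multisets of size $d$ on $[k]$, whereas independent random colours strongly favour the balanced ones. We therefore first construct a local random colouring in which the multiset at every vertex is \emph{exactly} uniform. For two colours it is the rule used in~\cite{FGKP,Prz}: the vertices receive uniform numbers $x_v\in[0,1]$, and the colour of $uv$ depends on whether $x_u+x_v\geq1$.

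We use this colouring repeatedly, each time keeping only the upper half of the palette. Vertices that cannot yet be told apart form a class. We make sure that no class is noticeably larger than the number of multisets still available to it. As in~\cite{Prz}, a sparse set of edges is left for the exact distinction.

If $k=O(d)$, a constant number of new colours provides so much room that these last edges may be coloured at random. If $k$ is much larger than $d$, the new colours increase the number of multisets only by a factor $1+O(d/k)$, and we finish deterministically with Kempe switches. These work only for proper colourings, while we cannot afford to give up the multisets with a repeated colour. We create the repetitions in advance by means of monochromatic cycles. A cycle adds its colour twice at each of its vertices, so the proper colouring can still be read off from the parities of the multiplicities.

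Besides the Chernoff Bound and the theorems of Menger and Vizing, we need two standard tools, see e.g.~\cite{AS}.

\begin{theorem}[\textbf{Azuma's Inequality}]
If $M_0,\ldots,M_r$ is a martingale with $|M_i-M_{i-1}|\leq a_i$, then $\Pr(|M_r-M_0|\geq x)\leq2\exp(-x^2/(2\sum_i a_i^2))$ for $x>0$.
\end{theorem}

\begin{theorem}[\textbf{Local Lemma}]
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}

\section{Proof of Theorem \ref{Main}}

The first four subsections contain statements about general graphs, and the last three apply them to $G$. In a partially coloured graph, the \emph{multiset of $v$} is the multiset of colours on the coloured edges at $v$. Whenever the vertices of a graph are partitioned into \emph{classes}, all vertices of one class are required to have the same degree in that graph, called the \emph{degree of the class}.

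\subsection{Random Colouring with Uniform Multisets}

\begin{observation}\label{Uniform}
Let $H$ be a graph and $k\geq1$. One can attach independent random variables to the vertices and edges of $H$, and give each edge $uv$ a colour from $[k]$ determined by the variables of $u$, $v$ and $uv$, so that for any $r\geq1$ edges with a common end:
\begin{itemize}
\item[$(1^\circ)$] the multiset of their colours is uniformly distributed over all $N(r,k)$ possibilities;
\item[$(2^\circ)$] if $1\leq s<k$ and $r'$ of them have colours in $[s]$, then for $x>0$,
$$\Pr\left(\left|r'-\frac{rs}{k}\right|\geq x\right)\leq2\exp\left(-\frac{x^2k}{2r(r+k)}\right).$$
\end{itemize}
\end{observation}

\begin{pf}
For $j\geq1$, a \emph{$j$-label} is a vector $\xi=(A_1,B_1,\ldots,A_j,B_j)$ of independent gamma variables of unit scale, where each $A_i$ has shape $1/j$ and each $B_i$ has shape $1$. Put
$$X_i=\frac{A_i}{A_i+B_i},\qquad w_i=\frac{A_i+B_i}{\sum_l(A_l+B_l)},\qquad P=\sum_iw_iX_i=\frac{\sum_iA_i}{\sum_i(A_i+B_i)}.$$
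By the standard relations between gamma and beta variables, $X_i^{1/j}$ is uniform on $[0,1]$ and independent of $w_i$, while $P$ has the distribution ${\rm Beta}(1,j)$, that is, $\Pr(P\geq y)=(1-y)^j$. For two independent $j$-labels $\xi,\eta$ define
$$W(\xi,\eta)=\sum_iw_i(\eta)\,\mathbf{1}\!\left[P(\xi)+X_i(\eta)^{1/j}\geq1\right].$$
Averaging over $\eta$ gives $P(\xi)$. Averaging over $\xi$ gives $\sum_iw_i(\eta)X_i(\eta)=P(\eta)$. Hence $W_j(\xi,\eta)=(W(\xi,\eta)+W(\eta,\xi))/2$ is a symmetric function with values in $[0,1]$ whose average over $\eta$ is $P(\xi)$.

Give every vertex $v$ independent $j$-labels $\xi_{v,j}$, $j\in[k-1]$. Using its own independent uniform variables, an edge $uv$ performs $k-1$ trials, the $j$-th of which succeeds with probability $W_j(\xi_{u,j},\xi_{v,j})$. The edge gets colour $j+1$ if $j$ is the largest index of a successful trial, and colour $1$ if all trials fail.

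Condition on the labels of $v$ and write $P_j=P(\xi_{v,j})$. The edges at $v$ have distinct other ends, so their colours are independent, and colour $j+1$ has probability $P_j\prod_{i>j}(1-P_i)$. This is the stick-breaking construction of the Dirichlet distribution with all parameters equal to $1$, so the vector of the $k$ colour probabilities is uniform on the simplex. Consequently $r$ given edges at $v$ receive a given sequence of colours, with multiplicities $m_1,\ldots,m_k$, with probability
$$\frac{(k-1)!\,m_1!\cdots m_k!}{(r+k-1)!}.$$
Multiplying by $r!/(m_1!\cdots m_k!)$ we obtain $(1^\circ)$.

The same formula describes $r$ draws from a P\'olya urn that starts with one ball of each colour. If $r_i'$ of the first $i$ colours lie in $[s]$, then $M_i=(s+r_i')/(k+i)$ is a martingale with $|M_i-M_{i-1}|\leq1/(k+i)$. As $\sum_{i=1}^r(k+i)^{-2}\leq r/(k(k+r))$ and $r'-rs/k=(k+r)(M_r-M_0)$, Azuma's Inequality gives $(2^\circ)$.
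\qed
\end{pf}

We call this the \emph{uniform colouring} of $H$ with $k$ colours.

\subsection{Local Lemma with Quotas}

We need to avoid local bad events and, at the same time, to bound the sizes of classes scattered over the whole graph. The following statement is close in spirit to results of Haeupler, Saha and Srinivasan~\cite{HSS} and of Harris and Srinivasan~\cite{HS}. H\"older's inequality is used in its proof as in~\cite{Janson}.

\begin{observation}\label{Quota}
Let $R\geq100$ and fix a family of independent random variables. Suppose that every element $v$ of a finite set has a random \emph{type} $\tau(v)$, determined by a nonempty set $D_v$ of these variables, and a fixed list $T_v$ of at most $e^R$ \emph{admissible} types. Assume that:
\begin{itemize}
\item for every $v$ there are at most $R$ elements $u$ with $D_u\cap D_v\neq\emptyset$;
\item $\Pr(\tau(v)\notin T_v)\leq R^{-3}$ for every $v$;
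\item every $\tau\in\bigcup_vT_v$ has a \emph{quota} $\mu_\tau\geq R^5$ with $\sum_{v:\,\tau\in T_v}\Pr(\tau(v)=\tau)\leq\mu_\tau$.
\end{itemize}
Then with positive probability $\tau(v)\in T_v$ for all $v$, and each type $\tau$ is taken by at most $(1+1/R)\mu_\tau$ elements.
\end{observation}

\begin{pf}
Let $Z_\tau$ count the elements $v$ with $\tau(v)=\tau\in T_v$. The bad events are $\tau(v)\notin T_v$, to which we give weight $x=1/(40R^2)$, and $Z_\tau>(1+1/R)\mu_\tau$, to which we give weight $xe^{-R}$. For a family $\mathcal S$ of bad events, let $\overline{\mathcal S}$ be the event that none of them occurs. We prove by induction on $|\mathcal S|$ that $\Pr(\overline{\mathcal S})>0$ and that, given $\overline{\mathcal S}$, every bad event has probability at most its weight. The first assertion follows from the induction hypothesis by the chain rule.

The bad events involving a variable from a given $D_v$ have total weight at most $2Rx=1/(20R)$. Let $A$ be an event determined by $\bigcup_{v\in U}D_v$ for some set $U$. Split $\mathcal S$ into the family $\mathcal S_1$ of events involving these variables and the rest $\mathcal S_2$. By the chain rule and the induction hypothesis,
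\begin{equation}\label{Distortion}
\Pr(A\mid\overline{\mathcal S})\leq\frac{\Pr(A)}{\Pr(\overline{\mathcal S_1}\mid\overline{\mathcal S_2})}\leq\left(1-\frac1{20R}\right)^{-|U|}\Pr(A)\leq\gamma^{|U|}\Pr(A),
\end{equation}
where $\gamma=1+1/(10R)$. In particular $\Pr(\tau(v)\notin T_v\mid\overline{\mathcal S})\leq\gamma R^{-3}\leq x$.

Now fix $\tau$ and put $\eta=1/(2R)$. Greedily divide the elements $v$ with $\tau\in T_v$ into at most $R$ groups, each with pairwise disjoint sets $D_v$. Let $Y_v$ indicate that $\tau(v)=\tau$. For a group $g$, expanding the product and applying~(\ref{Distortion}) to each term gives
$$\E\Big(\prod_{v\in g}(1+\eta Y_v)\;\Big|\;\overline{\mathcal S}\Big)\leq\prod_{v\in g}(1+\gamma\eta\,\E Y_v)\leq\exp\Big(\gamma\eta\sum_{v\in g}\E Y_v\Big).$$
H\"older's inequality then yields $\E((1+\eta)^{Z_\tau/R}\mid\overline{\mathcal S})\leq\exp(\gamma\eta\mu_\tau/R)$. Since $(1+1/R)\ln(1+\eta)-\gamma\eta\geq1/(5R^2)$, Markov's inequality gives
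$$\Pr\big(Z_\tau>(1+1/R)\mu_\tau\mid\overline{\mathcal S}\big)\leq e^{-\mu_\tau/(5R^3)}\leq e^{-R^2/5}\leq xe^{-R}.$$
This completes the induction.
\qed
\end{pf}

\subsection{Shrinking the Palette}

When some edges are coloured, we \emph{refine} the classes by keeping two vertices together only if they were in the same class and have the same multiset. The refined classes are classes of the graph formed by the uncoloured edges.

\begin{observation}\label{Shrink}
There is a constant $m_0$ with the following property. Let $s\leq k$ be positive integers and let $\lambda>0$ be such that $m=\min\{s,\lambda s\}\geq m_0$ and $\max\{s,\lambda s\}\leq m^{30}$. Let $H$ be a graph with all degrees in $[\lambda k-2,\lambda k]$, partitioned into classes so that each class of degree $r$ has at most $\theta N(r,k)$ vertices, where $\theta\geq1/2$. Then some edges of $H$ can be coloured with $s+1,\ldots,k$ so that in the graph of uncoloured edges:
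\begin{itemize}
\item[$(3^\circ)$] every degree differs from $\lambda s$ by at most $m^{-1/4}\lambda s$;
\item[$(4^\circ)$] every refined class of degree $r$ has at most $(1+m^{-30})\theta N(r,s)$ vertices.
\end{itemize}
\end{observation}

\begin{pf}
Let $h\geq0$ be least with $2^hs\geq k$, and put $s_i=\min\{2^is,k\}$ and $m_i=2^im$. For $i=h-1,\ldots,0$ we pass from the palette $[s_{i+1}]$ to $[s_i]$. In this step we take the uniform colouring of the currently uncoloured graph with $s_{i+1}$ colours, and erase the colours lying in $[s_i]$. The type of a vertex consists of its current class and the multiset of its new colours that were not erased. It is admissible if the old and new uncoloured degrees $r,r'$ satisfy
$$\left|\frac{r'}{s_i}-\frac r{s_{i+1}}\right|\leq\lambda m_i^{-1/3}.$$
As long as all types are admissible, the ratio of an uncoloured degree to the size of the palette differs from $\lambda$ by at most $\lambda(2/m+5m^{-1/3})\leq\lambda m^{-1/4}\leq\lambda/2$. In particular this will give $(3^\circ)$.

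Suppose that before the step every class of degree $r$ has at most $\theta'N(r,s_{i+1})$ vertices, where $\theta'\geq\theta$. We apply Observation~\ref{Quota} with $R=m_i^{70}$. We have $s_i\leq m_i^{30}$ and $r\leq2\lambda s_{i+1}\leq4\lambda s_i\leq4m_i^{30}$. Hence at most $R$ vertices lie within distance two of a given one, and only these share variables with it. Each vertex has at most $2^{r+s_i}\leq e^R$ types. By $(2^\circ)$ with $x=\lambda s_im_i^{-1/3}$, a type is inadmissible with probability at most
$$2\exp\left(-\frac{\lambda s_im_i^{-2/3}}{8(1+2\lambda)}\right)\leq2\exp\left(-\frac{m_i^{1/3}}{24}\right)\leq R^{-3}.$$
By $(1^\circ)$, a vertex gets a given multiset of $r-r'$ unerased colours with probability $N(r',s_i)/N(r,s_{i+1})$. We may therefore take the quota $\theta'N(r',s_i)$. For an admissible type both $r'$ and $s_i-1$ are at least $m_i/2$, so this quota is at least $2^{m_i/2-1}\geq R^5$.

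The step can thus be carried out with $\theta'$ replaced by $(1+m_i^{-70})\theta'$. As $\prod_{i\geq0}(1+m_i^{-70})\leq1+m^{-30}$, we obtain $(4^\circ)$.
\qed
\end{pf}

\subsection{Distinguishing Vertices by Kempe Switches}

In a proper edge colouring, $S(v)$ denotes the set of colours at $v$. For a single class, the next statement is a weak form of the Burris--Schelp conjecture, but we need it for many classes at once. The switches in its proof are of the kind used by Balister, Kostochka, Li and Schelp~\cite{BKLS}. The way a cycle is shortened in Step~3 is similar to the switching arguments of Bryant and Horsley~\cite{BH}.

\begin{observation}\label{Kempe}
Let $F$ be a graph with minimum degree $\delta\geq2$ and maximum degree $\Delta\leq\min\{4\delta,s/400\}$, where $s$ is an integer. Suppose that $F$ is partitioned into classes so that each class of degree $r$ has at most $\binom sr$ vertices. Then $F$ has a proper edge colouring with $s+400$ colours in which $S(u)\neq S(v)$ for any two vertices $u,v$ of the same class.
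\end{observation}

\begin{pf}
Put $q=s+400$. We insert the vertices into their classes one at a time. Those already inserted are \emph{members}, and the others are \emph{loose}. We maintain a \emph{good} colouring $\varphi$, that is, a proper colouring from $[q]$ in which the members of each class have distinct sets. At the start any proper colouring is good.

A \emph{vacancy} of a class of degree $r$ is an $r$-subset of $[q]$ which is not the set of any of its members. Vacancies of different classes are regarded as different objects. The proportion of $r$-sets that are vacancies is at least $1-(s/q)^r\geq200r/q$. As $r\geq\Delta/4$, averaging shows that for every class of degree $r$:
\begin{itemize}
\item[$(5^\circ)$] some $(r-1)$-set lies in at least $(q-r+1)\cdot200r/q\geq25\Delta$ vacancies;
\item[$(6^\circ)$] some $(r-2)$-set lies in at least $\binom{q-r+2}2\cdot200r/q\geq12\Delta q$ vacancies.
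\end{itemize}

\emph{Switches.} Let $\pi$ be the transposition of two colours $a,b$. Form an auxiliary multigraph on $V(F)$ from the edges coloured $a$ or $b$, adding a \emph{link} between any two members of one class whose sets are interchanged by $\pi$. A vertex seeing both colours has no link, and a vertex seeing exactly one has at most one link. So the components are paths and cycles. A \emph{switch} interchanges $a$ and $b$ on the edges of one component. It keeps the colouring good and does not change the auxiliary multigraph.

A switch \emph{destroys} a vacancy $T$ if $T$ becomes the set of a member of its class. This happens precisely when the component contains a member of this class with the set $\pi T$. Such a member sees exactly one of $a,b$ and has no link, so it is an end of the component, and after the switch $\pi T$ is a vacancy. Hence a switch destroys at most two vacancies. It destroys at most one if the component contains a loose vertex seeing exactly one of $a,b$.

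\emph{Steering.} Consider a list of at most five vertices and vacancies. Switch once every component that contains a listed vertex, or that contains, for a listed vacancy $T$, the member of its class with the set $\pi T$. The colours of the edges at the listed vertices are then permuted by $\pi$, and $\pi T$ is a vacancy for every listed $T$. (If $\pi T$ was a vacancy already, no switch destroys it.) At most ten vacancies are destroyed. A set of at most $\Delta$ colours can be mapped onto any other set of the same size by a product of at most $\Delta$ transpositions. We can thus apply such a product to all listed objects while destroying at most $10\Delta$ of the original vacancies. We call this \emph{steering} the listed objects.

Now let $u$ be a loose vertex to be inserted into a class $X$, and let $v,w$ be two of its neighbours. If $v$ or $w$ is loose, we temporarily make it the only member of a new class.

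\emph{Step 1.} By $(5^\circ)$, we may steer $w$ so that $S(w)\setminus\{\varphi(uw)\}$ lies in at least $15\Delta$ vacancies of the class of $w$. We can then recolour $uw$ with a colour outside $S(u)\cup S(v)$ and keep the colouring good.

\emph{Step 2.} Delete the edge $uv$ and remove $v$ from its class $Y$, which may be equal to $X$. Write $A=S(u)\setminus\{\varphi(uw)\}$ and $B=S(v)$, always with respect to the current colouring of $F-uv$. By Step~1, $\varphi(uw)\notin A\cup B$, and this is preserved when $u$ and $v$ are steered together.

Using $(5^\circ)$, steer $u$ and $v$ so that $B$ lies in at least $15\Delta$ vacancies of $Y$. Choose three of them of the form $B\cup\{y\}$ with $y\notin A$. Using $(6^\circ)$, steer $u$, $v$ and these three vacancies so that $A$ lies in at least $12\Delta q-10\Delta$ vacancies of $X$.

Let $Q=[q]\setminus(A\cup B)$ and define a graph $\Lambda$ on $Q\cup\{*\}$. Colours $y,z\in Q$ are adjacent if $A\cup\{y,z\}$ is a vacancy of $X$, and $*$ is adjacent to $y$ if $B\cup\{y\}$ is a vacancy of $Y$. Different edges of $\Lambda$ correspond to different vacancies, even if $X=Y$. The vertex $*$ has degree at least three, and $\Lambda-*$ has at least $12\Delta q-10\Delta-\Delta q>4q$ edges.

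From now on we only switch pairs of colours from $Q$. This preserves $A$, $B$, the degree of $*$ and the property $\varphi(uw)\in Q$. If $*y$ is an edge of $\Lambda$ and $*z$ is not, then a switch of $y$ and $z$ replaces $*y$ by $*z$ and destroys at most one other edge of $\Lambda$. We call this \emph{moving $*y$ to $*z$}. It does not affect the other edges at $*$.

\emph{Step 3.} We create a $4$-cycle through $*$. The graph $\Lambda-*$ has a bipartite subgraph with more than $2|Q|$ edges. Take a minimal subgraph $J$ of it with $|E(J)|>2(|V(J)|-1)\geq2$. By minimality $J$ is $3$-edge-connected. So by Menger's theorem two vertices $z,z'$ on the same side of $J$ are joined by three edge-disjoint paths, all of even length. At most two moves make $*$ adjacent to both $z$ and $z'$, and one of the paths survives. We obtain an even cycle through $*$.

Suppose that this cycle has length at least six, and let $z$ be a vertex at distance three from $*$ along it. If $*z$ is an edge, we have a $4$-cycle through $*$. Otherwise take an edge $*y$ which is not on the cycle and move it to $*z$. At most one edge of the cycle is destroyed, so one of its two arcs between $*$ and $z$ survives. Both arcs have odd length at least three, hence the surviving one forms with $*z$ a shorter even cycle through $*$. By repeating this we reach a $4$-cycle $*\,y\,z\,y'$.

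\emph{Step 4.} If $\varphi(uw)\neq z$, switch the colours $\varphi(uw)$ and $z$ on the component of $u$. As $u$ is loose and sees exactly one of them, at most one vacancy is destroyed. By symmetry we may assume that $*y$ and $yz$ are still edges of $\Lambda$. Now $\varphi(uw)=z$. Restore the edge $uv$ with colour $y$. The colouring is proper, and $S(u)=A\cup\{y,z\}$ and $S(v)=B\cup\{y\}$ are different vacancies of $X$ and $Y$, respectively. We can therefore insert $u$ into $X$ and return $v$ to $Y$.
\qed
\end{pf}

\subsection{Monochromatic Cycles and Small Degrees}\label{Small}

From now on $G$ is a $d$-regular graph of order $n$ with $d\geq2$, and $k=\kappa(n,d)$. We fix a large absolute constant $t_0$, so that the inequalities of this and the next subsection hold. In both of them we assume that $k>t_0d$, and the implicit constants do not depend on $t_0$. By the minimality of $k$,
\begin{equation}\label{nBounds}
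\tfrac12N(d,k)\leq N(d,k-1)<n\leq N(d,k)\leq k^d.
\end{equation}

\begin{observation}\label{Cycles}
Let $d\geq5$, let $s$ be a positive integer and let $0<\ell\leq n/(10s)$. Then $V(G)$ has a partition $V_0,Z_1,\ldots,Z_s$ such that each $Z_a$ is the vertex set of a family of disjoint cycles and $\ell-3\log_2n\leq|Z_a|\leq\ell$.
\end{observation}

\begin{pf}
Deleting at most $n/10$ vertices leaves at least $dn/2-dn/10\geq2n$ edges. What remains contains a subgraph of minimum degree at least three, and hence a cycle of length at most $3\log_2n$. The cycles can thus be chosen greedily.
\qed
\end{pf}

We always give the cycles in $Z_a$ the colour $a$. Suppose that a subgraph $F$, edge-disjoint from the cycles, is then properly coloured from a palette which contains $[s]$ and is used on no other edges outside the cycles. We record the following.
\begin{itemize}
\item[$(7^\circ)$] The multiset of $v$ determines the set $S(v)$ of its colours in $F$, and also which of $V_0,Z_1,\ldots,Z_s$ contains $v$.
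\end{itemize}
Indeed, $S(v)$ consists of the colours of this palette that have odd multiplicity at $v$, and $v\in Z_a$ if and only if $a$ has multiplicity at least two.

Suppose now that $d\leq k^{1/10}$. If $d\leq10$, then Observation~\ref{Kempe} with one class and $s=k+d-1$ gives $c(G)\leq k+409$. Let $d>10$ and $\ell=\binom k{d-2}$. Since $k\ell=O(d^2/k)N(d,k)\leq n/10$, we may apply Observation~\ref{Cycles} with $s=k$. A multiset of size $d$ is a set, or a set together with two more copies of one colour, or it contains two disjoint pairs of equal colours. Hence
$$N(d,k)\leq\binom kd+k\ell+k^2N(d-4,k).$$
The last term is $O(d^3/k)\binom k{d-1}$. Moreover $3k\log_2n\leq3kd\log_2k\leq\frac12\binom k{d-1}$ by~(\ref{nBounds}). Therefore
$$|V_0|\leq N(d,k)-k\ell+3k\log_2n\leq\binom kd+\binom k{d-1}=\binom{k+1}d.$$
Apply Observation~\ref{Kempe} with $s=k+1$ to the graph of edges outside the cycles, with the classes $V_0,Z_1,\ldots,Z_k$. By $(7^\circ)$ the resulting colouring of $G$ is irregular, so $c(G)\leq k+401$.

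\subsection{Intermediate Degrees}\label{Middle}

Suppose that $k>t_0d$ and $d>k^{1/10}$. Put $t=k/d$ and $\lambda=1/t$, so that $t>t_0$ and $d>t^{1/10}$. Define
$$s=\lceil t^{1.01}\rceil,\qquad s_1=\lceil t^{1.05}\rceil,\qquad b=s_1-s,\qquad L=\lambda s,\qquad\theta=1-\lambda L+\lambda.$$
Then $s<s_1<k$, $L=\Theta(t^{0.01})$ and $1/2\leq\theta\leq1$. The colours $s+1,\ldots,k$ will be used at random, and the colours from $[s]$ on the cycles and on a subgraph $F$ with degrees close to $L$.

\emph{The cycles.} Let $\ell=\theta N(d-2,k)$. As
$$\frac{N(d-2,k)}{N(d,k)}=\frac{d(d-1)}{(k+d-1)(k+d-2)}=\lambda^2\left(1+O(t^{-0.1})\right),$$
we have $s\ell=(\lambda L+O(t^{-1.09}))N(d,k)\leq n/10$. Apply Observation~\ref{Cycles} and colour the cycles. Since $3s\log_2n\leq3k^2\log_2k\leq\frac\lambda2N(d,k)$, we get
$$|V_0|\leq N(d,k)-s\ell+3s\log_2n\leq\theta N(d,k).$$
So the graph of edges outside the cycles, with the classes $V_0,Z_1,\ldots,Z_s$, satisfies the assumptions of Observation~\ref{Shrink}, with $s_1$ in place of $s$ and $m=\lambda s_1\geq t^{0.05}$. After using the colours $s_1+1,\ldots,k$ we are left with an uncoloured graph $H$. Each of its degrees $r$ satisfies
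\begin{equation}\label{rBounds}
|r-\lambda s_1|\leq t^{-1/80}\lambda s_1,
\end{equation}
and each refined class of degree $r$ has at most $(1+\lambda)\theta N(r,s_1)$ vertices.

\emph{The random subgraph $F$.} Independent choices for the edges of $H$ would make the degrees in $F$ slightly too dispersed, so we introduce a small negative correlation. Put $p=(1-2\lambda)s/s_1$, let $\beta_r$ be the distribution of $r$ independent Bernoulli variables with mean $p$, and define
$$K(x)=\sum_{i<j}(x_i-p)(x_j-p)\qquad\text{for }x\in\{0,1\}^r.$$
Under $\beta_r$ we have $\E K=0$ and $\E(x_iK)=0$ for all $i$. Also $(r+1)|K|\leq(r+1)r^2<s$. Hence $1-(r+1)K/s$ is the density, with respect to $\beta_r$, of a probability distribution $\nu_r$ in which every coordinate has mean $p$.

All of the following choices are independent. Every vertex of $H$ of degree $r$ gets a uniform mark from $[0,1]$ and a vector with distribution $\nu_r$, indexed by its edges. Every edge gets a Bernoulli variable with mean $p$. A vertex is \emph{active} if its mark is smaller than the marks of all its neighbours. This has probability $1/(r+1)$, and no two active vertices are adjacent. An edge with an active end belongs to $F$ if its coordinate in the vector of this end is $1$. Any other edge belongs to $F$ if its own variable is $1$.

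Condition on the marks. If $v$ is active, then the indicator vector of $F$ on the edges at $v$ has distribution $\nu_r$. Otherwise its coordinates come from different neighbours or edges, and its distribution is $\beta_r$. Unconditionally it thus has density $1-K/s$ with respect to $\beta_r$. Note that $K(x)$ depends only on $r$ and $f=\sum_ix_i$.

Independently take the uniform colouring of $H$ with the $b$ colours $s+1,\ldots,s_1$, and erase it on $F$. The type of $v$ consists of its class and the multiset of its new colours. The type determines $f=d_F(v)$, and we call it admissible if $L/2\leq f\leq2L$.

\emph{The quotas.} By $(1^\circ)$, the expected number of vertices of a given admissible type is at most
$$(1+\lambda)\theta N(r,s_1)\cdot\frac{\binom rfp^f(1-p)^{r-f}(1-K/s)}{N(r-f,b)}=(1+\lambda)\theta\binom sf\Pi_1\Pi_2\Pi_3\Pi_4,$$
where, as $ps_1/s=1-2\lambda$ and $(1-p)s_1=b+2L$,
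\begin{align*}
\Pi_1&=\frac{\prod_{i<r}(1+i/s_1)}{\prod_{i<r-f}(1+i/b)},&\Pi_2&=(1-2\lambda)^f\left(1+\frac{2L}b\right)^{r-f},\\
\Pi_3&=1-\frac Ks,&\Pi_4&=\prod_{i<f}\left(1-\frac is\right)^{-1}.
\end{align*}
We have $Lt^{-1/80}=O(1)$. So by~(\ref{rBounds}) each of $r/s_1$, $r/b$ and $(r-f)/b$ equals $\lambda(1+O(1/L))$, and $pr=L+O(1)$. Consequently
$$K=\tfrac12(f-pr)^2-\tfrac12\sum_i(x_i-p)^2=\tfrac12(f-L)^2+O(L).$$
Furthermore $r^3/s_1^2$, $f^2/b$ and $f^3/s^2$ are all $O(\lambda)$. It follows that
\begin{align*}
\ln\Pi_1&=\frac{r^2}{2s_1}-\frac{(r-f)^2}{2b}+O(\lambda)=\frac{rf}b-\frac{r^2s}{2s_1b}+O(\lambda)=\lambda f-\frac{\lambda L}2+O(\lambda),\\
\ln\Pi_2&\leq-2\lambda f+2\lambda L+O(\lambda),\\
\ln\Pi_3&\leq-\frac{(f-L)^2}{2s}+O(\lambda)=-\frac{f^2}{2s}+\lambda f-\frac{\lambda L}2+O(\lambda),\\
\ln\Pi_4&\leq\frac{f^2}{2s}+O(\lambda).
\end{align*}
The right-hand sides add up to $\lambda L+O(\lambda)$, while $\ln\theta\leq-\lambda L+\lambda$. We may thus take the quota $(1+C_1\lambda)\binom sf$ for an absolute constant $C_1>0$.

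The other assumptions of Observation~\ref{Quota} hold with $R=t$. The quotas are at least $\binom s{10}\geq t^5$. The type of $v$ is determined by the variables of its edges and of the vertices within distance two of it. Hence only vertices at distance at most four share variables, and there are $O(t^{0.2})\leq t$ of them for each $v$. A vertex has at most $(b+1)^r\leq e^t$ types. Finally, $1-K/s\leq2$, so by the Chernoff Bound a type is inadmissible with probability $e^{-\Omega(L)}\leq t^{-3}$.

\emph{Colouring $F$.} We obtain an uncoloured graph $F$ with all degrees in $[L/2,2L]$. For an absolute integer constant $C_2$, each refined class of degree $f$ has at most
$$(1+C_2\lambda)\binom sf\leq\left(1+\frac{2C_2}s\right)^f\binom sf\leq\binom{s+2C_2}f$$
vertices, where we used $f/s\geq\lambda/2$. Apply Observation~\ref{Kempe} to $F$, using the colours of $[s]$ and $2C_2+400$ new ones.

If two vertices have the same multiset in $G$, then by $(7^\circ)$ they have the same set in $F$ and lie in the same part among $V_0,Z_1,\ldots,Z_s$. They also agree in the colours $s+1,\ldots,k$, so they lie in the same class of $F$ and must coincide. Hence $c(G)\leq k+2C_2+400$.

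\subsection{Large Degrees}\label{Large}

It remains to consider $k\leq t_0d$. The constants below may depend on $t_0$, which is now fixed. Increasing $k$ by at most two, we assume that $k\geq4$; the inequalities $k\leq t_0d$ and $n\leq N(d,k)$ still hold. If $d<12$, then $n$ is bounded and we give all edges different colours. So let $d\geq12$ and put $f=\lceil d/k\rceil+2$. Then $3\leq f\leq d/2$.

By Vizing's theorem $G$ has a proper edge colouring with $d+1$ colours. Let $F$ be the union of $f$ of its colour classes and let $H=G-E(F)$. The degrees in $F$ are $f-1$ or $f$. Divide $H$ into at most two classes according to the degree $r\in\{d-f,d-f+1\}$. We have
$$\frac n{N(r,k)}\leq\prod_{i=r+1}^d\left(1+\frac{k-1}i\right)\leq e^{2kf/d}\leq\theta,\qquad\text{where }\theta=e^{2+6t_0}.$$

Put $\lambda=(d-f+1)/k$, so that $1/(2t_0)\leq\lambda\leq f$, and let $s=\min\{k,C_3f\}$ for a large integer constant $C_3$. If $s<k$, then $\min\{s,\lambda s\}\geq s/(2t_0)$ and $\max\{s,\lambda s\}\leq s^2$, and we apply Observation~\ref{Shrink} to $H$. If $s=k$, we do nothing. In either case the uncoloured part of $H$ has maximum degree at most $2\lambda s\leq2C_3f^2$, and each of its classes of degree $r$ has at most $2\theta N(r,s)$ vertices.

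Give this part the uniform colouring with the colours from $[s]$. The type of a vertex consists of its class and its new multiset, and all types are admissible. By $(1^\circ)$ each type is taken by at most $2\theta$ vertices in expectation. For a large constant $C_4$, Observation~\ref{Quota} applies with $R=C_4f^4$ and all quotas equal to $R^5$. The multiset of a vertex in $H$ determines its type. So we obtain a $k$-colouring of $H$ in which every multiset is shared by at most $C_5f^{20}$ vertices, where $C_5=2C_4^5$.

Finally colour the edges of $F$ independently and equiprobably with $q$ new colours. Let $\rho(q,j)$ be the largest probability of a single multiset in $j$ such choices. Clearly $\rho(q,j)\leq j!/q^j$. If $50$ divides $q$, then merging colours and using Stirling's formula gives $\rho(q,j)\leq\rho(50,j)=O(j^{-24})$. Using the second bound for large $j$ and the first for the remaining ones, we can fix a constant $q$ such that
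$$\rho(q,j)\leq\frac1{20C_5(j+2)^{21}}\qquad\text{for all }j\geq1.$$

For distinct vertices $u,v$ with the same multiset in $H$, consider the event that they also get the same multiset in $F$. At least $f-2$ edges of $F$ at $v$ are not incident with $u$. Conditioning on all edges other than $f-2$ of these shows that the event has probability at most $\rho(q,f-2)\leq1/(20C_5f^{21})$. It shares an edge with at most $2(f+1)C_5f^{20}\leq4C_5f^{21}$ events of this kind. By the Local Lemma all of them can be avoided, so $c(G)\leq k+q$.

Subsections~\ref{Small}--\ref{Large} cover all values of $n$ and $d$, and Theorem~\ref{Main} follows.
\qed

\section{Concluding Remarks}

Estimating $\kappa(n,d)$ by Stirling's formula, we obtain from Theorem~\ref{Main} the following formulas in the range that proper colourings do not reach.

\begin{corollary}\label{Cor}
Let $G$ be a $d$-regular graph of order $n$, where $n\to\infty$.
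\begin{itemize}
\item[(i)] If $d=(\beta+o(1))\ln n$ for a constant $\beta>0$, then $c(G)=(\alpha+o(1))d$, where $\alpha$ is the positive root of $(1+\alpha)\ln(1+\alpha)-\alpha\ln\alpha=1/\beta$.
\item[(ii)] If $d/\ln n\to\infty$, then
$$c(G)=(1+o(1))\frac{\ln n}{\ln(d/\ln n)}+O(1).$$
\end{itemize}
\end{corollary}

For example, the $d$-dimensional hypercube has irregular colouring number $(\alpha+o(1))d$ with $\alpha\approx0.294$.

We have not tried to optimise the constant in Theorem~\ref{Main}, and the proof gives a very large one. It cannot be smaller than two. Indeed, an irregular colouring of two disjoint triangles gives each triangle three different colours, and the two triples share at most one colour. So five colours are needed, while $\kappa(6,2)=3$.

For an arbitrary graph $G$ with $n_i$ vertices of degree $i$, the counting bound is the least $k$ such that $N(i,k)\geq n_i$ for all $i$. Denote it by $\kappa(G)$.

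\begin{conjecture}
There is an absolute constant $C$ such that $c(G)\leq\kappa(G)+C$ for every graph $G$ with no isolated edge and at most one isolated vertex.
\end{conjecture}

Our argument does not prove this. The palette reserved for Kempe switches in Subsection~\ref{Middle} depends on the degree, so edges joining vertices of different degrees require a further idea.

\end{document}
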